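\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Dm}{D^{\max}}
\newcommand{\eps}{\varepsilon}

\title{The Debt Capacity of a Reputation\\ in a Model of Strategic Defaults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Borrowers differ in what it would cost them to walk away from a debt. Survey evidence from the U.S. mortgage crisis shows that part of this cost is moral and social \citep{GSZ}. Lenders cannot observe it, and they learn about it by watching the borrower repay. How much credit can the resulting reputation support? How much default does it take to build one? And does collateral help?

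\citet{Luk} studies the last question in a three-period example with linear utility and two types, one who never defaults and one who defaults at no cost. He finds that collateral and reputation can be complements. He also proposes to describe honesty by a privately known default cost on a continuous scale, and he leaves that model open. Long horizons and concave utility are discussed there informally.

This paper solves the model with all three features. The horizon is infinite and utility is any smooth concave function. The default cost has an arbitrary bounded distribution, with some mass of honest borrowers at the top. Debt is short term, lenders are competitive, and nobody can commit. As in \citet{Luk}, the honest type picks the contract at each date and the other types imitate him.

We prove that stationary equilibria exist (Proposition \ref{exist}) and that \emph{one closed-form expression describes the debt limits in all of them}, up to an explicit error that vanishes with the length of a period (Theorem \ref{main}). The expression is simplest under linear utility. Let $r$ be the interest rate, $\rho>r$ the borrower's discount rate, and $Q(v)$ the probability that default costs him at least $v$ per period. As periods become short, the amount that a borrower with no credit history can raise at the safe rate is
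\begin{equation}\label{headline}
\frac1r\,\max_v\; v\,Q(v)^{\rho/(\rho-r)}.
\end{equation}
His debt then grows. The types whose cost lies below the maximizing $v$ default one after another, and the others never default.

The theorem has four consequences.

First, for regular distributions with density $f$, screening stops at the cost $\theta^*$ that solves $\theta^*f(\theta^*)/Q(\theta^*)=1-r/\rho$. The eventual default rate therefore does not depend on the utility function.

Second, a version of the Coase conjecture holds for credit. If the maximum in \eqref{headline} is attained at the lowest cost, the honest borrower is no better off than if he were known to be the worst type. This can happen even when commitment would multiply his gain by an arbitrarily large factor.

Third, collateral and reputation are \emph{substitutes}. Collateral reduces the credit that is due to reputation, and enough of it can eliminate that credit. The complementarity of the three-period example does not carry over.

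Fourth, we obtain the path of debt and default in calendar time. When costs have a density bounded away from zero, a borrower who starts to build a reputation does not graduate from default risk at any finite date.

\subsection{Literature review}

The lending environment goes back to \citet{EG}. \citet{BR} show that exclusion from borrowing alone does not support debt, which directs attention to default costs and to uncertainty about them. Models of lending with such uncertainty, in the spirit of \citet{KW} and \citet{MR}, include \citet{Sobel}, \citet{Diamond} and \citet{CDE}. \citet{W99,W02} studies how the stakes of a partnership grow as unreliable types leave it.

Apart from \citet{Luk}, two papers are closest to ours. \citet{AP} characterize the Markov equilibria of a sovereign debt model with an opportunistic type and a commitment type, and they find a finite graduation date. Their types switch over time, which ours do not, but the borrowing rule of their commitment type is taken as given. \citet{EF} develop and calibrate a model in which governments privately know their default costs and the less responsible types imitate the more responsible ones. To our knowledge, no earlier paper derives the debt limits and the eventual default rate for an optimizing borrower with general preferences and a general distribution of costs.

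Our equilibrium concept adapts the stationary equilibria of \citet{GSW}; see also \citet{DL}. The idea that an agent who cannot commit becomes indifferent to the speed of trade is familiar from \citet{FS}, \citet{DH} and \citet{DHT}. We derive a discrete-time form of this indifference and show that it yields an approximately conserved quantity, which determines the equilibrium.

Repayment leaves the best types in the pool. \citet{Tirole} gives conditions under which such positive selection makes the commitment solution time consistent, and he identifies environments in which it does not. Here time consistency fails because the honest type borrows against the future payments of the pool, on terms that change as the pool improves.

\medskip
Section \ref{model} sets up the model and Section \ref{bench} gives two benchmarks. Section \ref{results} contains the main result. Section \ref{discussion} treats collateral, calendar time and the scope of the analysis, and Section \ref{conclusion} closes the paper. Proofs are collected in the Appendix.

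\section{The model}\label{model}

\subsection{Agents}

Time is $t=0,1,2,\ldots$. A borrower receives income $y$ in every period and has discount factor $\beta=1/(1+\rho)$. His utility $u:\mathbb R\to\mathbb R$ is concave and continuously differentiable, with $u'>0$. A net payment $z$ to lenders causes him the loss
\[
\ell(z)=u(y)-u(y-z).
\]
Lenders are competitive, risk neutral and short-lived. Their discount factor is $\delta=1/(1+r)$, where $0<r<\rho$. We write
\[
\gamma=\frac{\rho}{\rho-r},\qquad k=\gamma-1=\frac{r}{\rho-r}.
\]
The \emph{frequent-trading limit} is the limit $\Delta\to0$ with $r=\hat r\Delta$ and $\rho=\hat\rho\Delta$. It leaves $\gamma$ and $k$ unchanged. In this limit, debts and lifetime payoffs are multiplied by $\Delta$.

\subsection{Reputation}

A borrower who defaults is excluded from credit and consumes $y-\theta$ forever. The cost $\theta$ is his private information, and it may stand for sanctions or for the consumption equivalent of guilt. Its lowest and highest values are $0\le\tl<\tu<\infty$. The highest value has probability $\pi\in(0,1)$, and we call that type \emph{honest}. The distribution is otherwise arbitrary.\footnote{Equilibrium consumption never falls below $y-\tu$, so it is non-negative if $\tu\le y$. With $\tu=y$, the honest type repays every debt that his income can service.}

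Let $Q(v)=\Pr(\theta\ge v)$. We index types by $i$, uniform on $[0,1]$, with cost
\[
\theta(i)=\max\{v\le\tu:Q(v)\ge i\}.
\]
This function is non-increasing and left-continuous, and the honest types are $i\le\pi$. We scale utility so that $\ell'(\tl)=1$, and we put $M=\ell'(\tu)$.

\subsection{Lending contracts}

Loans last for one period. The initial debt is $D_0\le0$. A contract specifies a face value $D'\in[D_0,\Dm]$, where $\Dm=\tu/(1-\delta)$ is the debt whose perpetual service equals the honest type's default cost. The face value may be indexed to a public random variable that is realized at maturity. A contract is thus a lottery $\mu$ over $D'$.

\subsection{Asset}

The borrower may own an asset that is pledged against all of his loans. Its resale price satisfies $p_t=\delta\E_tp_{t+1}$. It also pays him a non-pledgeable dividend $\chi\ge0$. If he defaults, he loses the dividend and the lender sells the asset.

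The asset requires no separate analysis. A secured claim with face value $R_{t+1}$ pays $p_{t+1}$ for sure, plus $D_{t+1}=R_{t+1}-p_{t+1}$ upon repayment. It is therefore worth $p_t$ plus the value of an unsecured claim to $D_{t+1}$. In terms of net debt, the economy is one without an asset in which $D_0=-p_0$, income is $y+\chi$, and the default cost is $\theta+\chi$. We work with net debt throughout, and we set $\chi=0$ until Section \ref{collateral}.

\subsection{Timing and equilibrium}

In each period the face value is realized and the borrower repays or defaults. If he repays, lenders update their beliefs and he takes a new loan.

A stationary default rule is a non-increasing, left-continuous function $\Db:[\pi,1]\to[0,\Dm]$ with $\Db(\pi)=\Dm$. Type $i\ge\pi$ repays $D$ if and only if $D\le\Db(i)$, and honest types always repay. The mass of types willing to repay $D$ is
\[
P(D)=\max\{i:\Db(i)\ge D\}.
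\]
After a repayment, the \emph{state} is a pair $(q,D)$ with $D\le\Db(q)$. Here $D$ is the debt just repaid, and lenders believe that $i$ is uniform on $[0,q]$. A face value $D'$ leads to the state $(q',D')$ with $q'=\min\{q,P(D')\}$. Since lenders break even, the loan $b$ and the net payment $z$ are
\begin{equation}
b=\delta\,\frac{\E_\mu[q'D']}{q},\qquad z=D-b.
\end{equation}

A borrowing rule assigns a contract to each state, measurably. Given the two rules, the lifetime losses of a borrower who always repays, and of a type $i$ who repays now and defaults optimally later, are the bounded solutions of
\[
C(q,D)=\ell(z)+\beta\E C(q',D'),\qquad
W_i(q,D)=\ell(z)+\beta\E\min\{W_i(q',D'),\,X_i\},
\]
where $X_i=\ell(\theta(i))/(1-\beta)$ is the loss from default. The two rules form a \emph{stationary equilibrium} if the following conditions hold.
\begin{enumerate}
\item[(E1)] In every state, the contract minimizes $\ell(D-b)+\beta\E_\mu C(q',D')$.
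\item[(E2)] For all $q$, $D$ and $i\in[\pi,q]$, the loss $W_i(\min\{q,P(D)\},D)$ is at most $X_i$ if $D\le\Db(i)$, and at least $X_i$ otherwise.
\end{enumerate}
Condition (E1) is the selection used by \citet{Luk}: at each date, the types pool on the contract that the honest type prefers. Section \ref{robust} gives beliefs under which no type wants to leave the pool.

\section{Benchmark cases}\label{bench}

In this section utility is linear and $D_0=0$. The honest type's \emph{gain} is his payoff in excess of autarky.

\subsection{Borrowing with a known default cost}

A borrower whose cost is known to be $\theta$ can owe up to $\theta/(1-\delta)$. He borrows $\theta/r$ at once and pays $\theta$ in every later period. His gain is $(1/r-1/\rho)\theta$.

\subsection{Borrowing with commitment}

Now let the cost be private, and suppose that the honest type fixes all future contracts at date $0$.

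\begin{proposition}\label{commit}
With commitment, the honest type can secure the gain
\[
V^c=\sum_{t\ge1}\ \max_{v\in[\tl,\tu]}\big\{\delta^tvQ(v)-\beta^tv\big\}.
\]
\end{proposition}

\begin{proof}
See \ref{p:commit}.
\end{proof}

A promise to pay $v$ at date $t$ is kept with probability $Q(v)$. It raises $\delta^tvQ(v)$ and costs the honest type $\beta^tv$. Under commitment he solves this pricing problem separately for each date, and payments rise toward a maximizer of $vQ(v)$.

\section{Reputation without commitment}\label{results}

\subsection{Borrowing and default decisions}

We return to general utility. The first result describes the shape of every stationary equilibrium.

\begin{lemma}\label{shape}
In a stationary equilibrium, the following hold in every state $(q,D)$.
\begin{enumerate}
\item[(a)] Debt does not fall: $D'\ge D$ almost surely. Moreover, $z\le(1-\delta)D$.
\item[(b)] If $q=P(D)$, then $z\ge\theta(i)$ for all $i>q$.
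\item[(c)] We have $z\le\theta(q)\le(1-\delta)\Db(q)$. If $D=\Db(q)$, then $z=\theta(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \ref{p:shape}.
\end{proof}

A type stays in the pool until the net payment reaches his cost. Part of the interest is covered by new borrowing, so he may repay a debt that he would never service out of income. The question is how large such a debt can be.

\begin{proposition}\label{exist}
A stationary equilibrium exists.
\end{proposition}

\begin{proof}
See \ref{p:exist}.
\end{proof}

\subsection{Debt limits}

Let $w(v)=\ell'(v)^{-k}$. This weight is non-increasing, and $w(\tl)=1$. For $q\in[\pi,1]$, define
\begin{align}
\Phi(q)&=\theta(q)\,q^\gamma\,w(\theta(q))-\int_{\tl}^{\theta(q)}vQ(v)^\gamma\,dw(v),\label{Phi}\\
L(q)&=\theta(q)+\frac{\max_{p\in[\pi,q]}\Phi(p)-\Phi(q)}{q^\gamma\,w(\theta(q))}.\label{L}
\end{align}
Write $\Phi^*=\max\Phi=L(1)$. These objects depend on $r$ and $\rho$ only through their ratio. With linear utility, $\Phi(q)=\theta(q)q^\gamma$.

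\begin{theorem}\label{main}
Let $\eps=rM\tu$. Every stationary equilibrium has the following properties.
\begin{enumerate}
\item[(i)] The debt limits satisfy
\[
L(q)-2\eps\le(1-\delta)\Db(q)\le L(q)+\eps\qquad\text{for all }q\in[\pi,1].
\]
\item[(ii)] Starting from $(1,D_0)$, debt almost surely reaches $\Db(1)$ in finite time. The surviving mass $q_t$ converges to a limit $q_\infty$, and $z_t$ and $(1-\delta)D_t$ converge to a common limit $z_\infty$. Almost surely,
\[
\Phi(q_\infty)\ge\Phi^*-3\eps.
\]
\item[(iii)] If $\Phi$ has a unique maximizer $q^*$, then $q_\infty\to q^*$ and $z_\infty\to\theta(q^*)$ in the frequent-trading limit, uniformly over equilibria. The probability of eventual default tends to $1-q^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \ref{p:main}.
\end{proof}

The first term of \eqref{L} is the debt service that type $q$ could sustain if his cost were known. The second is what he gains from being mistaken for a better type. The error $\eps$ depends neither on $\pi$ nor on the shape of the distribution.

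The exponent $\gamma$ is easiest to understand under linear utility. The honest type can pause the growth of his debt for a period, or he can skip a step. Neither deviation may be profitable, so with short periods he is nearly indifferent to the speed at which he borrows. His future payments then cost him about as much as paying interest forever, namely $(r/\rho)D$. A small increase in debt brings him $dD+D\,dq/q$, where $dq<0$ reflects the extra defaults, and it costs him $(r/\rho)\,dD$. Equating the two shows that $Dq^\gamma$ stays constant. Screening can end only where $rD\approx\theta(q)$, so the constant is $\theta(q)q^\gamma/r$ evaluated at the end point. The theorem shows that every equilibrium ends where this expression is nearly maximal.

Suppose that costs below $\tu$ have a continuous positive density $f$. Differentiating \eqref{Phi} gives
\[
\frac{d}{dv}\Phi(Q(v))=w(v)Q(v)^\gamma\left(1-\gamma\frac{vf(v)}{Q(v)}\right).
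\]
If $vf(v)/Q(v)$ is strictly increasing and crosses $1/\gamma$, then $q^*=Q(\theta^*)$, where
\begin{equation}\label{stop}
\frac{\theta^*f(\theta^*)}{Q(\theta^*)}=1-\frac r\rho.
\end{equation}
The curvature of $u$ affects the debt limits along the way, but it has no effect on who defaults in the end.

For example, let $\theta$ be uniform on $[0,1]$ and capped at some $\tu\in(1/2,1)$, and let $\rho=2r$. In the limit, one third of borrowers eventually default. With linear utility, the initial safe limit is $4/9$ of long-run debt. Under the plan of Proposition \ref{commit}, one half of borrowers would default.

\begin{corollary}\label{value}
Let utility be linear and $D_0=0$. In every stationary equilibrium, the honest type's gain $V$ satisfies
\[
\left|V-\Big(\frac1r-\frac1\rho\Big)\max_vvQ(v)^\gamma\right|\le\tu .
\]
In the frequent-trading limit,
\begin{align*}
\Delta V&\to\max_v\int_0^\infty\big(e^{-\hat rt}vQ(v)-e^{-\hat\rho t}v\big)^+dt,\\
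\Delta V^c&\to\int_0^\infty\max_v\big(e^{-\hat rt}vQ(v)-e^{-\hat\rho t}v\big)^+dt .
\end{align*}
For any fixed $\hat r<\hat\rho$, the ratio of the second limit to the first is unbounded over distributions.
\end{corollary}

\begin{proof}
See \ref{p:value}.
\end{proof}

The loss of commitment interchanges the maximum and the integral. The honest type does only as well as if a single cost level $v$ could be exploited and every lower cost were zero. In particular, if $vQ(v)^\gamma\le\tl$ for all $v$, his limiting gain is that of a borrower known to have the lowest cost. Under the same condition $\Phi^*=\tl$ for every utility function, because \eqref{Phi} is at most a weighted average of values of $vQ(v)^\gamma$.

\section{Discussion and extensions}\label{discussion}

\subsection{Physical collateral and reputation}\label{collateral}

The resale price of the asset affects only $D_0$, which does not enter \eqref{L}. The dividend $\chi$ matters because it raises the default cost of every type. Let $\Phi_\chi$ be the function \eqref{Phi} for the economy with dividend $\chi$. If the borrower were known to be the worst type, his safe debt service would be $\tl+\chi$. The part of his limiting safe debt service that is due to reputation is therefore
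\[
\Pi(\chi)=\max_q\Phi_\chi(q)-(\tl+\chi).
\]

\begin{proposition}\label{subst}
Let $\Lambda(q)=\gamma\int_q^1w(\theta(p))\,p^{k}\,dp$. Then
\[
\Pi(\chi)=\max_{q\in[\pi,1]}\big\{\Phi(q)-\tl-\chi\Lambda(q)\big\}.
\]
The function $\Pi$ is non-increasing, and it is strictly decreasing while it is positive. It equals zero if and only if
\[
\chi\ge\sup_{q<1}\frac{\Phi(q)-\tl}{\Lambda(q)}.
\]
The maximizers of $\Phi_\chi$ are non-decreasing in $\chi$.
\end{proposition}

\begin{proof}
See \ref{p:subst}.
\end{proof}

A reputation is built by driving the lower types into default. Collateral makes those types better payers, so losing them becomes more expensive and the honest type screens less. In the uniform example with linear utility, the reputational part of credit disappears once $\chi\ge1-r/\rho$.

In the example of \citet{Luk}, collateral can activate a reputation that would otherwise go unused. That example has a finite horizon and non-indexed debt, so the two findings are compatible. In the present model, $\Pi(0)=0$ implies $\Pi(\chi)=0$ for every $\chi$.

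\subsection{The speed of reputation building}

\begin{proposition}\label{path}
Suppose that $\theta(\cdot)$ is continuous and that $\Phi$ has a unique maximizer $q^*<1$. Measure calendar time from the first date at which $D_t\ge\Db(1)$, and fix $q\in(q^*,1)$. In the frequent-trading limit, along any sequence of stationary equilibria, the first time at which $q_t\le q$ converges in probability to
\[
\tau(q)=\frac{1}{\hat\rho-\hat r}\left[\log\ell'(\theta(q))+\int_q^1\frac{L(p)}{L(p)-\theta(p)}\,\frac{dp}{p}\right].
\]
If $\theta(\cdot)$ is Lipschitz, then $\tau(q)\to\infty$ as $q\downarrow q^*$.
\end{proposition}

\begin{proof}
See \ref{p:path}.
\end{proof}

With linear utility, the limiting debt and the default hazard, which is also the credit spread, are
\[
\frac{\theta(q^*)}{\hat r}\Big(\frac{q^*}{q}\Big)^{\gamma}
\qquad\text{and}\qquad
(\hat\rho-\hat r)\Big(1-\frac{\theta(q)q^\gamma}{\Phi^*}\Big).
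\]
Debt is thus proportional to a power of $q^*/q$, the probability that the borrower will never default. The last claim of the proposition applies whenever costs have a density bounded away from zero. It contrasts with the finite graduation date in the two-type model of \citet{AP}.

\subsection{Robustness and generalizations}\label{robust}

Pooling is supported by pessimistic beliefs. Suppose that a borrower who proposes another contract in state $(q,D)$ is taken to be type $q$, and can from then on borrow only against a debt of at most $\theta(q)/(1-\delta)$. No surviving type gains by defaulting on such a debt, since he can roll it over for at most $\theta(q)$ per period. By Lemma \ref{shape}(c), every repayment plan open to the deviator is also open to the honest type in equilibrium. The deviator's loss is therefore at least $C(q,D)\ge W_i(q,D)$.

Indexation makes the honest type's problem convex. With linear utility and no asset it is inessential, because he can randomize over ordinary debt contracts with the same expected payoffs for every type. With concave utility our proofs rely on it.

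The results concern stationary equilibria under the selection (E1). They do not cover separating or history-dependent equilibria. We have also kept income and types constant. With income risk, debt would sometimes fall, and Lemma \ref{shape}(a) would have to be replaced.

\section{Conclusion}\label{conclusion}

We have solved a model of short-term borrowing in which the cost of default is private and arbitrarily distributed. Although the borrower cannot commit, all stationary equilibria have the same debt limits when trading is frequent. These limits, the eventual default rate and the speed of screening are explicit functions of the primitives. The formulas show that lack of commitment can destroy the whole value of a reputation, and that in a long relationship collateral displaces reputation.

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{commit}}\label{p:commit}

Let $v_t$ maximize the upper semicontinuous function $vQ(v)-(\beta/\delta)^tv$. Since $(\beta/\delta)^t$ is strictly decreasing, $v_t$ is non-decreasing. Commit to the face values
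\[
D_t=\sum_{s\ge t}\delta^{s-t}v_sQ(v_s)/Q(v_t).
\]
If the types $\theta\ge v_t$ survive date $t$, lenders break even with net payment $v_t$ at each date $t\ge1$. Since payments are non-decreasing, it is indeed optimal to pay while $v_t\le\theta$ and to default afterwards. The date-$0$ loan is $\sum_{t\ge1}\delta^tv_tQ(v_t)$, which gives the result. \qed

\subsection{Proof of Lemma \ref{shape}}\label{p:shape}

For a state $(q,D)$ with payment $z$, loan $b$ and loss $C$, put
\begin{gather*}
m=\ell'(z),\qquad x=m/q,\qquad A=qD,\qquad a=(1-\delta)D,\\
\lambda=mz-\ell(z)=\max_v\{mv-\ell(v)\},\qquad G=mb-\beta\E C'=mD-C-\lambda .
\end{gather*}
A prime on these variables refers to the next state.

\emph{Step 1: the first-order condition.} Mix an optimal contract with a small probability of any face value $D'$. Differentiating the objective in (E1) gives
\begin{equation}\label{foc}
\delta xA'-\beta C'\le G\quad\text{for every $D'$, with equality $\mu$-almost surely.}
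\end{equation}
The equality holds because the left side has mean $G$. For another state $(q,\tilde D)$, the inequality $\ell(\tilde z)\ge m\tilde z-\lambda$ and \eqref{foc} give
\begin{equation}\label{support}
C(q,\tilde D)\ge m\tilde D-\lambda-G=C+m(\tilde D-D).
\end{equation}
Applying this in both directions shows that $m$ is non-decreasing in $D$ for fixed $q$. If $D'<D$, then $q'=q$, and
\[
\delta mD'-\beta C'\le\delta mD-\beta C+(\delta-\beta)m(D'-D)<G .
\]
So every maximizer in \eqref{foc} has $D'\ge D$.

\emph{Step 2: part (b).} If $q=P(D)<i$, then (E2), applied with prior mass $1$, gives $X_i\le W_i(q,D)\le\ell(z)+\beta X_i$. Hence $z\ge\theta(i)$.

\emph{Step 3: pausing and skipping.} Let $Y=k(\rho G-\lambda)$. We claim that
\begin{equation}\label{sandwich}
ma\le Y\le rmb .
\end{equation}
Taking $D'=D$ in \eqref{foc} gives $(1-\beta)G\ge(\delta-\beta)mD+\beta\lambda$. This is the left inequality, because $(1-\beta)/\beta=\rho$ and $k(\delta-\beta)/\beta=r\delta=1-\delta$.

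For the right inequality, fix a next state $(q',D')$ and consider using its contract today. That contract has face values of at least $D'$, so it leads to the same states from $q$ as from $q'$. By \eqref{foc},
\[
G\ge xq'(D'-z')-\big(C'-\ell(z')\big)\ge xA'-C'-\lambda .
\]
Here we used $xq'z'\le mz'$, which holds because either $q'=q$ or, by Step 2, $z'\ge0$. Take expectations and eliminate $\E C'$ using $G=\delta x\E A'-\beta\E C'$. The result is $(1-\beta)G\le(\delta-\beta)mb/\delta+\beta\lambda$, which is the right inequality.

By \eqref{sandwich}, $b\ge\delta D$. Hence $z\le a$, and part (a) is proved.

\emph{Step 4: part (c).} For $D>\Db(q)$, parts (a) and (b) at the state $(P(D),D)$ give $\theta(q)\le(1-\delta)D$. Therefore $\theta(q)\le(1-\delta)\Db(q)$. This also holds if $\Db(q)=\Dm$.

Consider the state with $D=\Db(q)$, and let $S=X_q-W_q(q,D)\ge0$. The next face value either equals $D$, with some probability $p$, or is one at which default is optimal for type $q$. Thus
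\[
(1-\beta p)S=\ell(\theta(q))-\ell(z),
\]
and so $z\le\theta(q)$.

Suppose that $z<\theta(q)$. Then $b>\delta D\ge0$, so some maximizer $D^+>D$ in \eqref{foc} has $\delta A^+\ge qb$. Take $\tilde D\in(D,D^+)$ and $\tilde q=P(\tilde D)<q$. By (b), $\tilde z\ge\theta(q)$, and so $\tilde x>x$. The face value $D^+$ and the contract used at $(\tilde q,\tilde D)$ each lead to the same next states from $q$ as from $\tilde q$. Comparing them in \eqref{foc} at both states gives
\[
(\tilde x-x)(\tilde q\tilde b-\delta A^+)\ge0 .
\]
Hence $\tilde b\ge b$ and $\tilde z\le z+\tilde D-D$. For $\tilde D$ close to $D$, this contradicts $\tilde z\ge\theta(q)$. So $z=\theta(q)$ and $S=0$.

Finally, let $D<\Db(q)$. Then $m\le\ell'(\theta(q))$. If the inequality is strict, $z<\theta(q)$. Otherwise the objective in \eqref{foc} is the same as at $(q,\Db(q))$, so its maximizers satisfy $D'\ge\Db(q)$. At all such face values, $W_q\ge X_q$. Hence $\ell(z)+\beta X_q=W_q(q,D)\le X_q$, and $z\le\theta(q)$. \qed

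\subsection{Proof of Proposition \ref{exist}}\label{p:exist}

With the convention $\theta(1+)=\theta(1)$, let
\[
\Gamma=\{(v,q):q\in[\pi,1],\ \theta(q+)\le v\le\theta(q)\}.
\]
This is a compact monotone curve from $(\tl,1)$ to $(\tu,\pi)$. We first solve the first-order conditions on a grid in $\Gamma$, then take a limit and verify (E1) and (E2). We keep the notation $m,x,\lambda,A$.

\emph{Step 1: a finite grid.} Take points $(z_j,q_j)$, $j=1,\ldots,n$, in order along $\Gamma$ and including its ends. Put $U_j(l)=\delta x_jA_l-\beta C_l$. We construct $D_j,C_j\ge0$, and lotteries $\nu_j$ over the maximizers of $U_j(l)$ among $l\ge j$, such that
\begin{equation}\label{grid}
A_j=q_jz_j+\delta\E_{\nu_j}A_l,\qquad C_j=\ell(z_j)+\beta\E_{\nu_j}C_l .
\end{equation}
Let $\nu_n$ stay at $n$, so that $D_n=\Dm$. For $j<n$, choose among the maximizers of $U_j$ over $l>j$ one with the smallest $A_l$. Let $\nu_j$ put mass $p$ on $j$ and $1-p$ on this $l$. By \eqref{grid}, $U_j(j)-U_j(l)$ is continuous in $p$. Take $p=0$ if the difference is non-positive there. Failing that, take $p=1$ if it is non-negative there. Otherwise take a zero.

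We show by backward induction that $D_j\le D_{j+1}$ and $C_j\le C_{j+1}$. Let $A^+,C^+$ be the means under $\nu_{j+1}$. The induction hypothesis gives $C^+\ge C_{j+1}$, and optimality then gives $A^+\ge A_{j+1}$. Both $l$ and $\nu_{j+1}$ are optimal over the indices above $j$, for weights $x_j\le x_{j+1}$. Together with the tie-breaking rule, this implies $A_l\le A^+$, and then $C_l\le C^+$. Consequently,
\[
D_j\le z_{j+1}+\delta\max\{D_j,A^+/q_{j+1}\},\qquad
D_{j+1}=z_{j+1}+\delta\max\{D_{j+1},A^+/q_{j+1}\}.
\]
So $D_j-D_{j+1}\le\delta(D_j-D_{j+1})^+$, which gives $D_j\le D_{j+1}$. The same comparison with $\ell(z_{j+1})$, $\beta$ and $C^+$ gives $C_j\le C_{j+1}$.

Let $G_j=\max_{l\ge j}U_j(l)=m_jD_j-C_j-\lambda_j$. Then
\begin{equation}\label{stay}
U_j(j)=(\delta-\beta)m_jD_j+\beta(G_j+\lambda_j).
\end{equation}
Since $m_j$, $D_j$ and $\lambda_j$ are non-decreasing, $U_j(j)\le G_{j+1}+\beta(G_j-G_{j+1})$. Also, $U_j(l)\le G_{j+1}$ for $l>j$. These two facts give the left inequality below, and using $\nu_{j+1}$ at $j$ gives the right one:
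\begin{equation}\label{lip}
0\le G_{j+1}-G_j\le\Dm(x_{j+1}-x_j).
\end{equation}

\emph{Step 2: the limit.} The polygonal curves through the points $(z_j,q_j,D_j,C_j)$ are bounded and monotone in each coordinate, so their lengths are bounded. Let the mesh of the grid tend to zero. By the Arzel\`a--Ascoli theorem, a subsequence converges to a continuous monotone curve that projects onto $\Gamma$. Call its points \emph{nodes}, and order them along the curve. For a node $\sigma=(z,q,D,C)$, put $G=mD-C-\lambda$ and $U_\sigma(\sigma')=\delta xA'-\beta C'$. By \eqref{lip}, nodes with the same $(z,q)$ have the same $G$.

Each node $\sigma$ is a limit of convex combinations of two consecutive grid points. Let $\nu_\sigma$ be a weak limit of the same combinations of their lotteries. The differences in $z$, $q$ and $G$ between consecutive grid points vanish uniformly. Hence \eqref{grid} holds for $\nu_\sigma$, we have $U_\sigma=G$ on its support, and $U_\sigma(\sigma')\le G$ for all $\sigma'\ge\sigma$.

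A node $\sigma'<\sigma$ in the support would have the same $(z,q)$ as $\sigma$, hence the same $G$ and a smaller debt. The identity \eqref{stay} would then give $U_\sigma(\sigma')<U_\sigma(\sigma)\le G$. So the support lies in $\{\sigma'\ge\sigma\}$.

Define $\Db(q)$ as the largest debt among the nodes with second coordinate $q$. This function is non-increasing and left-continuous, and $\Db(\pi)=\Dm$. The first node with a given debt $D$ has second coordinate $P(D)$.

We check that $\nu_\sigma$ respects the law of motion $q'=\min\{q,P(D')\}$. Suppose that a node $\sigma'\ge\sigma$ violates it. Then some node in $[\sigma,\sigma')$ obeys it and has the same debt, a larger second coordinate, and no larger $C$. If $D'>0$, that node is strictly better, so $\sigma'$ is not in the support. At nodes with zero debt, \eqref{grid} forces $z=0$ and zero debt thereafter, so $C=0$. There we redefine $\nu_\sigma$ to stay at $\sigma$.

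\emph{Step 3: condition (E1).} Let $C^*$ be the value of the honest type's bounded, discounted dynamic program given $\Db$. Since each $\nu_\sigma$ is feasible, the supremum of $C^*(q,D)-C$ over nodes is at most $\beta$ times itself. So $C^*(q,D)\le C$ at every node.

For the converse, let $\eta$ be the supremum of $C+m(\tilde D-D)-C^*(q,\tilde D)$ over nodes $\sigma$ and debts $\tilde D\le D$. At a node $\sigma$, every face value $D'$ satisfies
\begin{equation}\label{verify}
\delta xA'-\beta C^*(q',D')\le G+\beta\eta .
\end{equation}
Indeed, if $D'>D$, the next state belongs to a later node. If $D'\le D$, the left side is at most $U_\sigma(\sigma)+(\delta-\beta)m(D'-D)+\beta\eta$. As in \eqref{support}, it follows that $C^*(q,\tilde D)\ge C+m(\tilde D-D)-\beta\eta$. Hence $\eta\le\beta\eta$, and $\eta\le0$. Thus $C^*=C$ at nodes, $\nu_\sigma$ is optimal, and it maximizes the left side of \eqref{verify}. In a state that belongs to a node, we use the lottery of one such node.

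Any other state is of the form $(q,\tilde D)$ with $\tilde D<D$, where $\sigma=(z,q,D,C)$ is the first node with second coordinate $q$. The available next states are $(q,D')$ with $D'\le D$, and those nodes $\sigma'\ge\sigma$ that obey the law of motion. The function $C^*(q,\cdot)$ is Lipschitz, being an infimum of uniformly Lipschitz functions. The set of available pairs $(A',C')$ is therefore compact once the remaining nodes $\sigma'\ge\sigma$ are added, and these are dominated by Step 2. So an optimal lottery exists.

It can be chosen with a payment $\tilde z\le z$. To see this, note that the objective of any lottery is at least
\[
m\tilde D-\lambda-\E[\delta xA'-\beta C^*(q',D')],
\]
with equality when its payment is $z$. The lottery $\nu_\sigma$ minimizes this bound and has a payment below $z$. If $\tilde z>z$, mixing with $\nu_\sigma$ until the payment equals $z$ does not raise the objective.

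All of these choices are made from non-empty compact sets with Borel graph, so they can be made measurably. This gives (E1).

\emph{Step 4: condition (E2).} In every state, $z\le\theta(q)$. A type $i\le q$ therefore has $W_i\le\ell(z)+\beta X_i\le X_i$. If instead $D>\Db(i)$, then $(P(D),D)$ and all later states belong to nodes with second coordinate below $i$. All payments from then on are at least $\theta(i)$, so $W_i\ge X_i$. \qed

\subsection{Proof of Theorem \ref{main}}\label{p:main}

\emph{Step 1: preliminaries.} Along $\Gamma$, both $\ell'(v)$ and $1/q$ are non-decreasing. Their product $s$ runs over $[1,M/\pi]$ and determines each of them. We may therefore write $m(s)$, $q(s)$ and $\lambda(s)$ for $\ell'(v)$, $q$ and $v\ell'(v)-\ell(v)$. These functions are Lipschitz, with $m(s)=sq(s)$ and $d\lambda=v\,dm$. Define
\[
I(s)=k\int_1^st^{-\gamma}\,d\lambda(t),\qquad F(c,s)=c\,m(s)s^{-\gamma}+I(s),\qquad x_q=\frac{\ell'(\theta(q))}{q}.
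\]
Along $\Gamma$ we have $ms^{-\gamma}=q^\gamma w$ and $dI=-vq^\gamma\,dw$. Three facts follow.
\begin{enumerate}
\item[(F1)] $F(\theta(q),x_q)=\Phi(q)$ and $F(L(q),x_q)=\max_{p\le q}\Phi(p)$. Also, $F$ is strictly increasing in $c$.
\item[(F2)] If $(v,q)\in\Gamma$ and $c\ge v$, then $F(c,\cdot)$ is non-increasing on $[1,\ell'(v)/q]$. This is because $dF=cw\,d(q^\gamma)+(c-v)q^\gamma\,dw$ along $\Gamma$.
\item[(F3)] The function $\hat\Phi(v,q)=F(v,\ell'(v)/q)$ is continuous on $\Gamma$, and $d\hat\Phi=w\,d(vq^\gamma)$. Hence $\hat\Phi(v,q)\le\Phi(q)$, with equality only at $v=\theta(q)$. In particular, the maxima in \eqref{L} are attained.
\end{enumerate}

Call the states $(P(D),D)$ with $D\ge\Db(1)$ \emph{frontier states}. By Lemma \ref{shape}, they have $(z,q)\in\Gamma$, and a path that starts at one of them stays among them. Their weight $x$ is non-decreasing in $D$, by \eqref{support} when $q$ is unchanged and by Lemma \ref{shape}(b,c) otherwise. The same lemma gives
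\begin{equation}\label{order}
x\le x_p\ \text{ if }D=\Db(p),\qquad x\ge x_p\ \text{ if }D>\Db(p).
\end{equation}

At a frontier state, define
\[
Z=Yx^{-\gamma}+I(x).
\]
Since $z\ge0$, we have $rb\le rD=(1+r)a$. So \eqref{sandwich} gives $0\le Y-ma\le\eps$. As $m\ge1$, it follows that
\begin{equation}\label{chain}
F(a-\eps,x)\le Z-\eps x^{-\gamma}\le F(a,x)\le Z\le Z+\eps x^{-\gamma}\le F(a+2\eps,x).
\end{equation}

The next two steps show that $Z$ is nearly conserved. Put $H=\gamma rG=Y+k\lambda$. For an affine function $h$ with slope $\gamma c$, let $Z_h(s)=(h(s)-k\lambda(s))s^{-\gamma}+I(s)$. Then
\begin{equation}\label{deriv}
\frac{dZ_h}{ds}=\gamma s^{-\gamma-1}\big[cs-h(s)+k\lambda(s)\big].
\end{equation}

\emph{Step 2: $Z+\eps x^{-\gamma}$ is non-increasing in $D$ across frontier states.} Take two frontier states with $D_1<D_2$. Using the contract of the second in \eqref{foc} at the first gives $G_2-G_1\le(x_2-x_1)q_2b_2$. Let $e=rD_2$ and
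\[
h(s)=H_1+\gamma q_1e\,(s-x_1).
\]
Then $h(x_1)=H_1$ and $h(x_2)\ge H_2$. For $s\in[x_1,x_2]$, the bracket in \eqref{deriv} equals
\[
m_1e-Y_1-k\big[e(q_1s-m_1)-(\lambda(s)-\lambda_1)\big].
\]
Since $z_2\le a_2\le e$, we have $\lambda(s)-\lambda_1\le e(m(s)-m_1)\le e(q_1s-m_1)$. The bracket in \eqref{deriv} is therefore at most $m_1(e-a_1)\le\eps+Mr(D_2-D_1)$. Integrating gives
\[
Z_2-Z_1\le\big(\eps+Mr(D_2-D_1)\big)\big(x_1^{-\gamma}-x_2^{-\gamma}\big).
\]
Sum this over a partition of $[D_1,D_2]$ and let the mesh tend to zero. The term with $Mr$ disappears, which proves the claim.

\emph{Step 3: $Z-\eps x^{-\gamma}$ is non-decreasing along paths of frontier states.} Almost surely $G=\delta xA'-\beta C'$. Pausing at the next state gives $G'\ge\delta x'A'-\beta C'$. Hence
\begin{equation}\label{onpath}
H'-H\ge\gamma q'a'(x'-x).
\end{equation}
Let $h(s)=H'-\gamma q'a'(x'-s)$, so that $h(x')=H'$ and $h(x)\ge H$. For $s\in[x,x']$, the bracket in \eqref{deriv} equals
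\[
m'a'-Y'+k\big[a'(m'-q's)-(\lambda'-\lambda(s))\big].
\]
Since $z'\le a'$, we have $\lambda'-\lambda(s)\le a'(m'-m(s))$. The bracket in \eqref{deriv} is therefore at least $-\eps+ka's(q(s)-q')$. Integrating gives
\begin{equation}\label{J}
\big(Z'-\eps x'^{-\gamma}\big)-\big(Z-\eps x^{-\gamma}\big)\ge J:=\gamma ka'\int_x^{x'}s^{-\gamma}\big(q(s)-q'\big)\,ds\ge0 .
\end{equation}

\emph{Step 4: convergence.} Along any path, $D_t$ and $q_t$ are monotone and bounded, so they converge. The lenders' break-even condition can be written as
\begin{equation}\label{drift}
\E_t[q_{t+1}a_{t+1}]-q_ta_t=rq_t(a_t-z_t)\ge0 .
\end{equation}
Summing and using $q_t\ge\pi$ shows that $\sum_t(a_t-z_t)$ has finite expectation. So $a_t$ and $z_t$ have a common limit $z_\infty$ almost surely. If the path starts at a frontier state, then $(z_\infty,q_\infty)\in\Gamma$. By Step 3, \eqref{chain} and (F3), that initial state satisfies
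\begin{equation}\label{limit}
Z-\eps x^{-\gamma}\le\hat\Phi(z_\infty,q_\infty)\le\Phi(q_\infty)\quad\text{almost surely.}
\end{equation}

\emph{Step 5: part (i).} Write $\bar a(q)=(1-\delta)\Db(q)\ge\theta(q)$.

For the upper bound we may assume that $\bar a(q)-\eps>\theta(q)$, since $L(q)\ge\theta(q)$. Start at the frontier state with debt $\Db(q)$. Then $z_\infty\ge\bar a(q)>\theta(q)$, so $q_\infty<q$. By (F2), \eqref{order}, \eqref{chain} and \eqref{limit},
\[
F(\bar a(q)-\eps,x_q)\le F(\bar a(q)-\eps,x)\le Z-\eps x^{-\gamma}\le\max_{p\le q}\Phi(p).
\]
By (F1), $\bar a(q)-\eps\le L(q)$.

For the lower bound, fix $p\le q$. By \eqref{chain}, \eqref{order} and (F2), the frontier state with debt $\Db(p)$ has
\begin{equation}\label{atp}
Z\ge F(\bar a(p),x_p)\ge\Phi(p).
\end{equation}
If $\Db(p)=\Db(q)$, then (F2) gives $F(\bar a(q),x_q)\ge F(\bar a(p),x_p)\ge\Phi(p)$. Otherwise take a frontier state with $D\in(\Db(q),\Db(p)]$. By (F2), \eqref{order}, \eqref{chain}, Step 2 and \eqref{atp},
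\[
F(a+2\eps,x_q)\ge F(a+2\eps,x)\ge Z+\eps x^{-\gamma}\ge\Phi(p).
\]
Let $D\downarrow\Db(q)$. In both cases $F(\bar a(q)+2\eps,x_q)\ge\Phi(p)$. Maximizing over $p$ and using (F1) gives $\bar a(q)+2\eps\ge L(q)$.

\emph{Step 6: reaching the frontier.} Start from $(1,D_0)$, and let $T$ be the first date with $D_T\ge\Db(1)$. Suppose that a maximizer in \eqref{foc} has $D'<\Db(1)$. For small $\eta>0$, condition (E1) gives $C(1,D'+\eta)\le C'+\ell(z'+\eta)-\ell(z')$. Comparing $D'+\eta$ with $D'$ in \eqref{foc} then gives $m'\ge(\delta/\beta)m$. Since $0<m\le1$ whenever $q=1$, the date $T$ is finite.

Let unprimed variables refer to the state $(1,\Db(1))$, where $x=m=1$. Let primed variables refer to the state at $T$. We claim that \eqref{onpath} holds with a loss of at most $\eps$:
\begin{equation}\label{entry}
H'-H\ge\gamma q'a'(x'-1)-\eps .
\end{equation}
If $T=0$, the two states coincide. So let $T\ge1$.

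Suppose first that $A'\ge A$. At date $T-1$ the weight was at most $1$, and $D'$ was at least as good as $\Db(1)$ in \eqref{foc}. Hence
\[
\delta A'-\beta C'\ge\delta A-\beta C=G-\beta(Y-a)/k\ge G-\beta\eps/k .
\]
Combine this with $G'\ge\delta x'A'-\beta C'$ and multiply by $\gamma r=k\rho$. Since $\rho\beta<1$, we obtain \eqref{entry}.

Suppose next that $A'<A$, so that $q'<1$. The safe face value $A'$ raises the same amount as $D'$, so \eqref{foc} at $T-1$ gives $C'\le C(1,A')$. Using the date-$T$ contract in the state $(1,A')$ requires the payment $q'z'$, so
\[
C(1,A')\le C'-\ell(z')+\ell(q'z').
\]
As $z'\ge\tl\ge0$, this forces $z'=\tl=0$, and that contract is optimal at $(1,A')$. Its marginal utility there is $1$, so its first-order condition has the same objective as at $(1,\Db(1))$. Thus $G=A'-C'$, while $G'=x'A'-C'$. Again \eqref{entry} holds.

\emph{Step 7: parts (ii) and (iii).} By Step 2 and \eqref{atp}, the state $(1,\Db(1))$ has $Z+\eps\ge\Phi^*$. Repeating Step 3 with \eqref{entry} in place of \eqref{onpath} gives
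\begin{equation}\label{entryJ}
Z'-\eps x'^{-\gamma}\ge Z-2\eps+J\ge\Phi^*-3\eps .
\end{equation}
By \eqref{limit}, $\Phi(q_\infty)\ge\hat\Phi(z_\infty,q_\infty)\ge\Phi^*-3\eps$. This proves (ii).

If $q^*$ is the unique maximizer of $\Phi$, then by (F3) the point $(\theta(q^*),q^*)$ is the unique maximizer of the continuous function $\hat\Phi$ on the compact set $\Gamma$. Neither $\hat\Phi$ nor $\Gamma$ depends on $\Delta$, and $\eps\to0$. This proves (iii). \qed

\subsection{Proof of Corollary \ref{value}}\label{p:value}

With linear utility, $m=M=1$ and $\lambda=I=0$. By \eqref{foc}, $G$ is the same in all states with $q=1$. Therefore
\[
V=-C(1,0)=G=(1/r-1/\rho)Z,
\]
where $Z$ is evaluated at $(1,\Db(1))$. Step 7 above and \eqref{limit} give $|Z-\Phi^*|\le r\tu$, and $\Phi^*=\max_vvQ(v)^\gamma$. This proves the bound.

The first limit follows from the identity
\[
\int_0^\infty(e^{-\hat rt}Q-e^{-\hat\rho t})^+dt=(1/\hat r-1/\hat\rho)Q^\gamma\qquad\text{for }Q\in(0,1].
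\]
The second follows from dominated convergence, since the maximum in Proposition \ref{commit} is non-negative.

For the last claim, let $\tl=1$ and $Q(v)=v^{-1/\gamma}$ on $[1,\tu]$. The first limit equals $1/\hat r-1/\hat\rho$ for every $\tu$. In the second, the choice $v=e^{\hat\rho t}/2$ is feasible over an interval of length $(\log\tu)/\hat\rho$. On that interval it yields the constant $2^{-\hat r/\hat\rho}-1/2>0$. Now let $\tu\to\infty$. \qed

\subsection{Proof of Proposition \ref{subst}}\label{p:subst}

Adding $\chi$ to income and to every default cost leaves consumption in default unchanged. The weight attached to each type is therefore unchanged. By (F3), $d\hat\Phi_\chi=w\,d((v+\chi)q^\gamma)$ along $\Gamma$, starting from the value $\tl+\chi$. Hence
\[
\Phi_\chi(q)=\Phi(q)+\chi-\chi\Lambda(q),
\]
which gives the formula for $\Pi$. The maximand is zero at $q=1$, and it is strictly decreasing in $\chi$ at every $q<1$. The claims about $\Pi$ follow.

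If $q_1$ and $q_2$ are maximizers for $\chi_1<\chi_2$, then $(\chi_2-\chi_1)(\Lambda(q_2)-\Lambda(q_1))\le0$. Since $\Lambda$ is strictly decreasing, $q_2\ge q_1$. \qed

\subsection{Proof of Proposition \ref{path}}\label{p:path}

Since $\theta(\cdot)$ is continuous, so is $L$, and $q(s)$ is strictly decreasing. For $t\ge T$ we have $z_t=\theta(q_t)$. Also, $\Db(q_t+)\le D_t\le\Db(q_t)$, where $\Db(1+)=\Db(1)$. Theorem \ref{main}(i) then gives $|a_t-L(q_t)|\le2\eps$.

We first show that steps are uniformly small. By \eqref{J}, \eqref{entryJ} and Step 2 of \ref{p:main}, we have $J\le3\eps$ at every step, including the entry at $T$. Moreover, $a'\ge\Phi^*-2\eps$ and $\Phi^*>0$. The integral in $J$ is continuous in $(x,x')$ and positive when $x'>x$. By compactness, $x'-x\to0$ uniformly. Thus $q_T\to1$, and the increments of $q_t$ and of $q_ta_t$ vanish uniformly.

After $T$, the total variation of $q_ta_t$ is at most $2\tu$, because both factors are monotone. The sum of its squared increments therefore tends to zero uniformly. By Doob's inequality, its martingale part tends to zero uniformly in probability. Put $N(q)=q(L(q)-\theta(q))$. Then \eqref{drift} gives
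\begin{equation}\label{ode}
q_tL(q_t)-L(1)=\hat r\Delta\sum_{j=T}^{t-1}N(q_j)+o_p(1),
\end{equation}
uniformly on bounded intervals of calendar time.

On $[q^*,1]$ we have $N(q)=x_q^k(\Phi^*-\Phi(q))$, which is positive for $q>q^*$. By (F3), $x_q^k\,d\Phi=q\,d\theta+\gamma\theta\,dq$. Therefore
\[
d(qL)=d(q\theta)+dN=kN\,d\log x_q-k\theta\,dq .
\]
So $qL(q)$ rises strictly as $q$ falls toward $q^*$. Every limit path in \eqref{ode} solves the scalar equation $d(qL)=\hat rN\,dt$, whose right side is continuous and positive before $q^*$. Separating variables, the time needed to reach $q$ is
\[
\frac{k}{\hat r}\left[\log x_q+\int_q^1\frac{\theta(p)}{N(p)}\,dp\right]=\tau(q).
\]

If $\theta(\cdot)$ is Lipschitz, so is $\Phi$. Then $N(p)$ is at most a constant times $p-q^*$. Since $\Phi^*>0$ implies $\theta(q^*)>0$, the integral diverges as $q\downarrow q^*$. \qed

\end{document}
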